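# Signed rays of criniferous entire functions with arbitrary singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardo-Simón described the escaping set of a criniferous function in the Eremenko–Lyubich class by rays indexed by signed addresses, assuming that the Julia set contains no asymptotic value. We obtain a decomposition into signed curves, with exact multiplicities and common inverse branches, without any such assumption. Signed addresses suffice to index it when the singularities over escaping points are logarithmic, in particular for all criniferous functions of finite type. One non-logarithmic singularity can destroy this indexing. We also construct a function of order one in the class, without escaping critical points, whose escaping set contains a triod.

## 1. Introduction

Let $f$ be a transcendental entire function with escaping set $I(f)$, Julia set $J(f)$ and singular set $S(f)$. The class $\mathcal B$ consists of those $f$ for which $S(f)$ is bounded.

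A *ray tail* is a curve $\gamma:[0,\infty)\to\mathbb C$ such that every $f^n\circ\gamma$, $n\ge0$, is injective and tends to $\infty$, and $f^n\to\infty$ uniformly on $\gamma$. A *dynamic ray* is a maximal curve on $(0,\infty)$ whose restrictions to all $[t,\infty)$ are ray tails. The function is *criniferous* if every escaping point is eventually mapped into a ray tail. All finite-order functions in $\mathcal B$ are criniferous [RRRS].

Let $h$ be entire and non-constant, and choose nested components $U_r$ of $h^{-1}(D(w,r))$, $r>0$. Either they shrink to a preimage of $w$, or they leave every compact set. In the second case they define a *singularity over $w$*, and $w$ is an asymptotic value [BE]. The singularity is *logarithmic* if $h:U_r\to D(w,r)\setminus\{w\}$ is a universal covering for small $r$. If $S(h)$ is finite, all singularities are logarithmic.

### Previous results

Let $\operatorname{Addr}(f)$ be the ordered set of external addresses (§2), with shift $\sigma$. The *signed addresses* $(s,*)\in\operatorname{Addr}(f)\times\{-,+\}$ are ordered lexicographically. For $z\in I(f)$ put
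$$d(z)=\prod_{j\ge0}\deg(f,f^j(z))<\infty .$$

Pardo-Simón [P1, Theorem 1.2] treats criniferous $f\in\mathcal B$ with **no asymptotic value in $J(f)$**. She shows that $I(f)$ is covered by rays $\Gamma(s,*)$, each point $z$ lying on $2d(z)$ of them. She also constructs inverse branches on one-sided neighbourhoods of their tails, common to an interval of signed addresses. That part is proved in [P1, §4] under two further assumptions: $S(f)\cap I(f)$ is finite, and the non-escaping part of the postsingular set is bounded. The landing theorem in [P2] also excludes asymptotic values from $J(f)$.

Rays broken by an escaping asymptotic value are understood for exponential maps [SZ, FRS]. For these maps every path component of $I(f)$ is a single curve [FRS]. How far this picture persists for criniferous $f\in\mathcal B$ without escaping critical points is raised in the survey [BeR]; see Questions 7.15 and 7.17 there.

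### New results

In Theorems A–C, $f\in\mathcal B$ is criniferous. Fix a large $R$ and let
$$K=\{z:|f^n(z)|\ge R\text{ for all }n\ge0\}.$$
For each address $s$, the set $K$ contains a maximal arc $X_s$ to infinity with that address (Lemma 1). The set $Y_s=X_s\cap I(f)$ is $X_s$ with or without its finite endpoint. We orient these arcs towards $\infty$. A *terminal* piece of an oriented curve is the part above some point.

**Theorem A.** *For each sign $*$ there is a family of oriented injective curves in $I(f)$, the $*$-leaves, with the following properties.*

1. *Every $z\in I(f)$ lies on exactly $d(z)$ $*$-leaves.*
2. *Each leaf tends to $\infty$ at its upper end, and $f^n\to\infty$ uniformly on the part above any of its points.*
3. *$f$ maps each $*$-leaf $L$ injectively into a $*$-leaf $L'$. If $f(L)$ has a boundary point $y$ in $L'$, then $L$ tends to $\infty$ at the corresponding end, so $y$ is an asymptotic value.*
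4. *Exactly one $*$-leaf $\Gamma(s,*)$ contains $Y_s$. It is a dynamic ray, possibly with its endpoint. Every other leaf has an iterate that ends in an asymptotic curve for an escaping asymptotic value. There are at most countably many other leaves if there are at most countably many such values.*

**Theorem B.** *Suppose that all singularities of $f$ over points of $I(f)$ are logarithmic. Then there are continuous maps $g^n_{s,*}:Y_{\sigma^ns}\to\widehat{\mathbb C}$, infinite only on a discrete set, with $f^n\circ g^n_{s,*}=\mathrm{id}$ elsewhere, such that the sets*
$$\gamma^n_{s,*}=g^n_{s,*}(Y_{\sigma^ns})\cap\mathbb C,\qquad \widehat\Gamma(s,*)=\bigcup_{n\ge0}\gamma^n_{s,*}$$
*have the following properties.*

1. *$Y_s=\gamma^0_{s,*}\subset\gamma^1_{s,*}\subset\cdots$, and $f$ maps $\gamma^{n+1}_{s,*}$ injectively into $\gamma^n_{\sigma s,*}$, omitting only asymptotic values.*
2. *$\widehat\Gamma(s,*)$ is a chain of $*$-leaves joined at $\infty$, starting with $\Gamma(s,*)$. Each $*$-leaf occurs in exactly one chain. Hence every $z\in I(f)$ lies in $\widehat\Gamma(s,*)$ for exactly $2d(z)$ signed addresses.*

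**Theorem C.** *Fix $(s,*)$ and $n\ge0$.*

1. *Suppose that all singularities over points whose orbit meets $K$ are logarithmic. Then there are a simply connected domain $V\subset\mathbb C\setminus X_{\sigma^ns}$, a univalent branch $\psi$ of $f^{-n}$ on $V$, and an open interval $\mathcal I\ni(s,*)$ such that:*
   - *$\psi$ has boundary values $g^n_{s,*}$ on the $*$-side of $Y_{\sigma^ns}$;*
   - *for every other $(u,\star)\in\mathcal I$, we have $X_{\sigma^nu}\subset V$ and $g^n_{u,\star}=\psi$ on $Y_{\sigma^nu}$.*

   *Thus $f^n$ is injective on $\tau=\psi(V)\cup\gamma^n_{s,*}$, and $\tau\supset\gamma^n_{u,\star}$ for all $(u,\star)\in\mathcal I$.*
2. *With no hypothesis on singularities, let $\gamma\subset\Gamma(s,*)$ be a terminal ray tail with $f^n(\gamma)\subset X_{\sigma^ns}$, and let $\varepsilon>0$. Then there are $V,\psi,\mathcal I$ such that $\psi$ has boundary values $(f^n|_\gamma)^{-1}$ on the $*$-side of $f^n(\gamma)$. For every other $(u,\star)\in\mathcal I$, $\psi$ maps a terminal piece of $Y_{\sigma^nu}$ into $\Gamma(u,\star)$. This piece either is all of $Y_{\sigma^nu}$ or comes within $\varepsilon$ of the endpoint of $f^n(\gamma)$.*

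Since $K\subset J(f)$, these results contain [P1, Theorem 1.2], without the extra assumptions of [P1, §4]. Theorems B and C(1) apply whenever $S(f)$ is finite.

A function of finite order has finitely many asymptotic values, by the Denjoy–Carleman–Ahlfors theorem. So for every finite-order $f\in\mathcal B$, all but countably many leaves are dynamic rays. For such $f$ the hypotheses of B and C(1) coincide when $R$ is large.

The last two theorems mark the limits of this description.

**Theorem D.** *There is $f\in\mathcal B$ of order $1/2$, with one asymptotic value, for which no sets $\widehat\Gamma(s,*)\supset\Gamma(s,*)$ have both of the following properties: $f$ maps $\widehat\Gamma(s,*)$ injectively into $\widehat\Gamma(\sigma s,*)$, and each $z\in I(f)$ lies in $\widehat\Gamma(s,*)$ for exactly $2d(z)$ signed addresses.*

**Theorem E.** *There is $f\in\mathcal B$ of order one, with no escaping critical point, for which three disjoint curves, each an increasing union of ray tails, land at the same escaping point. In particular $I(f)$ contains a simple triod. It also contains a compact arc on which $f^n$ does not tend to $\infty$ uniformly.*

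So even when rays do not split, they need not be the path components of $I(f)$.

One-sided rays for polynomials appear in [GM]. For $e^z$, the chain starting with the real axis is the curve studied by Devaney [D]. The idea behind Theorem E, passing a triod by successive critical points, is inspired by the wandering branch points of Blokh and Oversteegen [BO].

## 2. The arcs $X_s$

Let $D\supset S(f)\cup\{0,f(0)\}$ be a bounded Jordan domain. Let $\delta$ be an arc from $\partial D$ to $\infty$ that avoids the closure of $f^{-1}(\mathbb C\setminus\overline D)$. The components $F$ of $f^{-1}(\mathbb C\setminus(\overline D\cup\delta))$ are the *fundamental domains*. Each is mapped conformally, with inverse $f_F^{-1}$. They are ordered anticlockwise at infinity, starting from $\delta$, and none is largest or smallest.

For a sequence $s=s_0s_1\dots$ of fundamental domains, $J_s$ is the set of $z$ such that $f^n(z)$ lies in the unbounded component of $s_n\setminus\overline D$ for all $n$. The set $\operatorname{Addr}(f)=\{s:J_s\neq\emptyset\}$ is ordered lexicographically. Let $J_s^\infty$ be the closure of the union of all closed unbounded connected subsets of $J_s$ that escape uniformly. We use three published facts.

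- **(F1)** [BR, §2] Only finitely many fundamental domains meet a given compact set, and $J_s\subset J(f)$. A closed unbounded connected subset of $J_s$ that is properly contained in another one escapes uniformly.
- **(F2)** [P1, Theorem 2.12] For criniferous $f$, the set $J_s^\infty$ is an arc from a finite endpoint to $\infty$, and its proper closed terminal subarcs are ray tails.
- **(F3)** [P1, §2] We have $s<t$ exactly when $\delta,J_s^\infty,J_t^\infty$ tend to $\infty$ in anticlockwise order.

For large $R$, each point of $K$ has an address, and each entry of the address is locally constant on $K$. Let $X_s\cup\{\infty\}$ be the component containing $\infty$ of the compact set $(K\cap J_s)\cup\{\infty\}$.

**Lemma 1.**

1. *Every ray tail $\gamma$ has a terminal subarc in some $X_s$, and $f^n(\gamma)\subset X_{\sigma^ns}$ for large $n$.*
2. *Each $X_s$ is an arc to $\infty$, which $f$ maps homeomorphically onto a terminal subarc of $X_{\sigma s}$. Every closed terminal subarc of $Y_s$ is a ray tail.*
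3. *If $U$ is a neighbourhood of $X_s\cup\{\infty\}$, then $X_u\subset U$ whenever $u$ and $s$ share sufficiently many initial entries.*

*Proof.* By the definition of a ray tail, $K$ contains a terminal subarc of $\gamma$ and all late iterates of $\gamma$. This gives (1).

By boundary bumping, each component $C$ of $X_s$ is unbounded. Every small circle around a point of $C$ meets a proper closed unbounded connected subset of $C$, again by boundary bumping. So $C\subset J_s^\infty$ by (F1). By (F2) and (1), $X_s$ is a non-degenerate terminal subarc of $J_s^\infty$. Clearly $f$ is injective on it and $f(X_s)\subset X_{\sigma s}$. If its endpoint escapes, then by (1) some iterate of $X_s$ lies in a ray tail. This proves (2).

As $u\to s$ entrywise, any Hausdorff limit of $X_u\cup\{\infty\}$ is a continuum in $(K\cap J_s)\cup\{\infty\}$ containing $\infty$. This gives (3). ∎

Pulling back a far terminal piece of $X_s$ by $f_F^{-1}$ shows that $Fs\in\operatorname{Addr}(f)$ for every $F$.

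## 3. One-sided lifts

Let $h$ be a non-constant entire function and $X$ an arc from a finite point to $\infty$. Choose an orientation-preserving homeomorphism $\Theta$ of $\mathbb C$ with $\Theta([0,\infty))=X$. On the closed upper half-plane $\overline{\mathbb H}$ put
$$p(\xi)=\Theta(\xi^2).$$
This map cuts the plane open along $X$. The positive and negative half-axes are the $+$ and $-$ sides of $X$.

A *branch at $x\in\mathbb R$* is a continuous map $\psi$ from a half-disc $\{\xi\in\overline{\mathbb H}:|\xi-x|<\varepsilon\}$ to $\widehat{\mathbb C}$ that, away from $x$, is finite and satisfies $h\circ\psi=p$. Continuity at $x$ can always be arranged, since the cluster set there is a connected subset of the countable set $h^{-1}(p(x))\cup\{\infty\}$.

On the image of the open half-disc, $\psi\circ p^{-1}$ is a continuous right inverse of $h$, hence univalent. If two branches agree on a real interval, they agree near a point where their value is finite and non-critical. By the identity theorem they then agree on their common domain.

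A *lift* over a non-degenerate real interval is a continuous map to $\widehat{\mathbb C}$ that agrees, near each interior point $x$, with a branch at $x$. The previous paragraph gives:

**(U)** Two lifts that agree on a non-degenerate interval agree on their common domain.

A *$*$-lift* of an interval $A\subset X$ is a lift over the copy of $A$ on the $*$-side, regarded as a map on $A$. This notion does not depend on $\Theta$. At a critical point, a $*$-lift turns into the adjacent edge of $h^{-1}(X)$ on the $*$-side, which is the rule used in [P1].

**Lemma 2.** *Let $g$ be a lift over an open interval with a finite end $x$. Then $g$ has a limit in $\widehat{\mathbb C}$ at $x$. If the limit is infinite, then $p(x)$ is an asymptotic value. If the limit is finite, or if all singularities over $p(x)$ are logarithmic, then $g$ extends as a lift across $x$.*

*Proof.* Put $w=p(x)$ and fix $r>0$. For $y$ near $x$, the branch at $y$ maps a small punctured half-disc into a component $U_r$ of $h^{-1}(D(w,r))$. This component is locally constant in $y$, hence independent of $y$.

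The $U_r$ are nested. Either they shrink to a point, which is then the limit of $g$, or they define a singularity and $g\to\infty$.

In the first case, and in the logarithmic case, $h:U_r\setminus h^{-1}(w)\to D(w,r)\setminus\{w\}$ is a covering for small $r$. A half-disc punctured at $x$ is simply connected. So we can lift $p$ on it, starting from the branch at some nearby $y$. The result is a branch at $x$, and it continues $g$ by (U). ∎

**Lemma 3.** *Let $f\in\mathcal B$. Suppose that all singularities of $f$ over $\bigcup_{0\le k<n}f^{-k}(w)$ are logarithmic. Then so are all singularities of $f^n$ over $w$.*

*Proof.* Use induction on $n$. Let $(U_r)$ be a singularity of $f^n$ over $w$, and let $U'_r\supset f(U_r)$ be the corresponding components for $f^{n-1}$.

If the $U'_r$ shrink to a point $v$, then $(U_r)$ is a singularity of $f$ over $v$. So for small $r$, the map $f^n$ on $U_r$ is a universal covering of $U'_r\setminus\{v\}$ followed by a finite covering.

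Otherwise $(U'_r)$ is logarithmic. For small $r$, the domain $U'_r$ is simply connected and misses the bounded set $S(f)$. Then $f:U_r\to U'_r$ is conformal. ∎

Now let $g$ be a $*$-lift of $A\subset X_t$ under $f^n$. We record two rules.

- **(R1)** $g\circ(f|_A)^{-1}$ is a $*$-lift of $f(A)$ under $f^{n+1}$, because $f$ is conformal near $X_t$. For the same reason, the converse holds for finite maps $g$ with $f^n\circ g=\mathrm{id}$.
- **(R2)** If $n\ge1$, then $f\circ g$ extends continuously to a $*$-lift of $A$ under $f^{n-1}$. This follows by composing the branches with $f$.

## 4. Proofs of Theorems A and B

### Proof of Theorem A

A *$*$-arc* is the image of a finite $*$-lift, under some $f^{n_0}$, of an interval in some $Y_t$. By (R1) it is such an image for every $n\ge n_0$, with $t$ replaced by $t_n=\sigma^{n-n_0}t$.

By (U), this lift has a unique maximal finite extension $g_n:A_n\to\mathbb C$ with $A_n\subset Y_{t_n}$. Lemma 2 gives:

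**(M)** $A_n$ is relatively open in $Y_{t_n}$, and $g_n\to\infty$ at each of its boundary points in $Y_{t_n}$.

The injective curves $g_n(A_n)$ increase with $n$. We call their union a *$*$-leaf*. By (U), two $*$-leaves that share a non-degenerate subarc coincide.

*(1)* For large $n$, the point $w=f^n(z)$ lies in some $Y_t$, and $\deg(f^n,z)=d(z)$. So exactly $d(z)$ germs of lifts of the part of $Y_t$ above $w$ start at $z$. They are $*$-lifts, since they meet no critical point immediately after $z$. As germs of curves, they do not depend on $n$.

Each germ lies in exactly one $*$-leaf. Each $*$-leaf through $z$ contains exactly one germ, since it is injective and has no upper endpoint.

*(2)* The map $g_n$ tends to $\infty$ at the upper end of $A_n$. This follows from (M) if that end is finite, and from $f^n\circ g_n=\mathrm{id}$ otherwise. So the upper end of $g_n(A_n)$ is the upper end of the leaf. Uniform escape follows from Lemma 1(2).

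*(3)* By (R2), $f$ maps $L$ into a leaf $L'$. It is injective on $L$ because $f^n$ is injective on $g_n(A_n)$. If $f(L)$ has a boundary point $y$ in $L'$, then for large $n$ the interval $A_n$ has a boundary point in $Y_{t_n}$ on the same side. Now apply (M).

*(4)* The curve $Y_s$ is a $*$-arc, with $n_0=0$. This defines $\Gamma(s,*)$.

Suppose that the intervals $A_n$ of a leaf are terminal in $Y_{t_n}$. Then the closed terminal pieces of the leaf are ray tails. By Lemma 1(1), the leaf is some $\Gamma(s,*)$. If its lower end were an interior point of a longer ray tail, an iterate of that tail would lie in some $Y_t$, and Lemma 2 would extend the leaf. So the leaf is a dynamic ray, possibly with its endpoint.

For any other leaf, $A_n$ has a finite upper end $w\in Y_{t_n}$. By (R2) and Lemma 2, each $f^k\circ g_n$ with $k\le n$ has a limit there. Take the last $k$ for which this limit is $\infty$. The limit $v$ of $f^{k+1}\circ g_n$ is then an asymptotic value with $f^{n-k-1}(v)=w$, so $v$ escapes.

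If there are countably many such $v$, then countably many addresses $t_n$ occur. For given $n$ and $t_n$ there are countably many maximal finite lifts, since each is determined by a germ over a point of a fixed countable dense subset of $Y_{t_n}$. ∎

### Proof of Theorem B

By Lemmas 2 and 3, every $*$-lift under $f^n$ of an interval in $Y_t$ extends uniquely to all of $Y_t$. Let $g^n_{s,*}$ be the extension of $(f^n|_{Y_s})^{-1}$. By (U), (R1) and (R2),
$$g^{n+1}_{s,*}\circ f=g^n_{s,*},\qquad f\circ g^{n+1}_{s,*}=g^n_{\sigma s,*},$$
the second identity holding where $g^{n+1}_{s,*}$ is finite. Where it is infinite, the value of $g^n_{\sigma s,*}$ is $\infty$ or an asymptotic value. This proves (1).

By the first identity, the maps $g^n_{s,*}$ combine into one curve in $\widehat{\mathbb C}$. This curve is injective apart from isolated visits to $\infty$, and these visits cut it into $*$-leaves.

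Conversely, take a leaf and extend its lift $g_n$ to all of $Y_{t_n}$. The set $S(f^n)$ is bounded, so the extension is finite on a terminal subarc, whose image is a ray tail. By Lemma 1(1) and (U), the extension is $g^n_{s,*}$ for exactly one $s$, and $s$ does not depend on $n$. The count now follows from Theorem A(1). ∎

## 5. Proof of Theorem C

Take $*=+$; the other sign is symmetric. Put $t=\sigma^ns$, and apply §3 with $h=f^n$ and $X=X_t$. By the Schoenflies theorem we may also require $\Theta((-\infty,-1])=\delta$.

For large $r$, the simply connected sets
$$Q_\pm=\{\xi\in\overline{\mathbb H}:|\xi|>r,\ \pm\operatorname{Re}\xi>0\}$$
have images under $p$ that miss $S(f^n)$. Moreover
$$\Psi=f_{s_0}^{-1}\circ\dots\circ f_{s_{n-1}}^{-1}$$
is defined on these images. For every address $u$ beginning with $s_0\dots s_{n-1}$, the map $\Psi$ takes a terminal subarc of $X_{\sigma^nu}$ into $X_u$.

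*(1)* By Lemmas 2 and 3, $\Psi\circ p|_{(r,\infty)}$ extends to a lift over **all of $\mathbb R$**. Thus it runs down the $+$ side of $X_t$, around the endpoint, and back along the $-$ side.

By compactness and uniqueness, its branches glue over a thin rectangle with base $[-r-1,r+1]$. They extend to $Q_+$ as $\Psi\circ p$, and to $Q_-$ by the covering property. So for some $\eta>0$ we obtain a continuous extension of the lift to
$$N=\{0\le\operatorname{Im}\xi<\eta\}\cup Q_+\cup Q_-.$$
This gives a univalent branch $\psi$ of $f^{-n}$ on the simply connected domain $V=p(N\setminus\mathbb R)$, with the required boundary values.

The set $V\cup X_t\cup\delta\cup\{\infty\}$ is a neighbourhood of $X_t\cup\{\infty\}$. Every other arc $X_{t'}$ avoids $X_t\cup\delta$. By Lemma 1(3), there is therefore $m\ge n$ such that $X_{\sigma^nu}\subset V$ whenever $u\ne s$ shares its first $m$ entries with $s$.

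If in addition $u>s$, then $X_{\sigma^nu}$ ends in $p(Q_+)$ by (F3), and there $\psi=\Psi$. The restriction of $\psi$ to $Y_{\sigma^nu}$ is a lift for both signs. By (U) it equals $g^n_{u,+}$ and $g^n_{u,-}$.

Obtain $s'$ from $s$ by increasing the entry $s_m$. The open interval
$$\mathcal I=((s,-),(s',-))=\{(s,+)\}\cup\{(u,\star):s<u<s'\}$$
has the required properties. Finally, $f^n$ is injective on $\tau$ because $V\cap X_t=\emptyset$.

*(2)* By (R1), $(f^n|_\gamma)^{-1}$ is a finite lift over some $[x,\infty)$. By Lemma 2 it extends a little beyond $x$. Take $r>x+1$ and repeat the construction on
$$N'=N\cap\{\operatorname{Re}\xi>x-\eta\},$$
with $\eta$ small.

For $u$ as above, the curve $p^{-1}(X_{\sigma^nu})$ lies in $N\setminus\mathbb R$ and ends in $Q_+$. Followed from infinity, it can leave $N'$ only through the segment $\operatorname{Re}\xi=x-\eta$, $0<\operatorname{Im}\xi<\eta$. For small $\eta$, the image of this segment is within $\varepsilon/2$ of $p(x)$. Until the curve leaves $N'$, the map $\psi$ is a finite lift of both signs along it, so its image lies in $\Gamma(u,\pm)$. ∎

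## 6. Proof of Theorem D

For large $v>0$, let
$$f(z)=v+\frac1z\Bigl(1-\frac{\sinh^2\sqrt z}{z}\Bigr)^2 .$$
This is an entire function of order $1/2$, and
$$f(-\zeta^2)=v-q(\zeta)^2,\qquad q(\zeta)=\frac1\zeta-\frac{\sin^2\zeta}{\zeta^3}.$$

At a large zero of $q'$ we have $\sin2\zeta-3\zeta^{-1}\sin^2\zeta=-\zeta$. Hence $e^{2|\operatorname{Im}\zeta|}=O(|\zeta|)$ and $q(\zeta)=O(1/|\zeta|)$. So the critical values of $f$ are bounded. Also $f\to v$ along the negative axis, and by the Denjoy–Carleman–Ahlfors theorem there is no other asymptotic value. Thus $f\in\mathcal B$.

**Claim.** *No curve tending to $\infty$ is mapped into $(v,v+1)$.*

Such a curve would give a curve $\zeta\to\infty$ on which $q$ is bounded and purely imaginary. Boundedness forces $\operatorname{Im}\zeta=O(\log|\zeta|)$. Since $q$ is odd, we may assume $\operatorname{Re}\zeta\to+\infty$. The curve then contains points $\zeta=k\pi+iy$ with $k\in\mathbb N$ and $|\arg\zeta|<\pi/6$. At these points $q=\zeta^{-1}+\zeta^{-3}\sinh^2y$ has positive real part. This proves the claim.

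The Taylor coefficients of $f$ are positive, and $f(x)\ge x+1$ for $x\ge0$ when $v$ is large. So $[0,\infty)$ is a ray tail on which $d=1$, and it lies in $\Gamma(t,+)\cap\Gamma(t,-)$ for some $t$. By Theorem A(3) and the claim,
$$f(\Gamma(s,*))\supset(0,\infty)\quad\text{whenever }\sigma s=t .$$

For real $\zeta\to+\infty$ we have $q'(\zeta)\sim-\zeta^{-2}$. So for large negative $z$, the function $f$ maps $(-\infty,z]$ without critical points onto $[w,v)$, where $w=f(z)>0$. Since $d(z)=1$, the only $*$-leaf through $z$ ends in this half-line. Hence $z$ lies on no $\Gamma(s,*)$.

Suppose that sets $\widehat\Gamma$ as in the statement exist, and let $z\in\widehat\Gamma(s,*)$. Then $w\in\widehat\Gamma(\sigma s,*)$. Since $d(w)=1$, this forces $\sigma s=t$. But then $\Gamma(s,*)$ contains a second preimage of $w$, contradicting injectivity. ∎

## 7. Proof of Theorem E

We construct domains $W_k$ with three ends, and inverse branches $\psi_k:W_{k+1}\to W_k$ of iterates that preserve the three ends. The triod is obtained in the limit.

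### Step 1. A family of functions

Write $E=\exp$. For a large integer $N$, put $j_0=\alpha_0=N$, $\rho_0=N^2$, and
$$j_{k+1}=\rho_k^2,\quad \alpha_{k+1}=\lceil E^{\rho_k-\alpha_k}(1)\rceil,\quad \rho_{k+1}=\lceil E^{\rho_k}(j_k)\rceil,\quad m_k=\lfloor\rho_k^{1/3}\rfloor .$$
In the sequence $\rho_0,j_1,\alpha_1,m_1,\rho_1,j_2,\dots$, each term is at least the square of the preceding one.

For parameters with $|a_k+\alpha_k|\le\alpha_k/10$ and $|b_k+\rho_k|\le\rho_k/10$, let
$$f(z)=ze^{z+1}\prod_{k\ge1}\Bigl(1-\frac z{a_k}\Bigr)\Bigl(1-\frac z{b_k}\Bigr)^{m_k}.$$
Below, $o(1)$ refers to $N\to\infty$, uniformly in $k$ and in the parameters. The constants $C,C_0,R_0,y_0$ are absolute.

Let $\zeta$ range over the $a_k$ and $b_k$, and let $\mu$ denote its multiplicity. Take logarithms with argument in $(-\pi/2,3\pi/2]$, and put
$$G(z)=z+1+\log z+\sum_\zeta\mu\bigl(\log(z-\zeta)-\log(-\zeta)\bigr).$$
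Then $e^G=f$, and $G$ is holomorphic off the *cuts* that run vertically down from the zeros of $f$.

The discs $D(\zeta,|\zeta|/10)$ are disjoint, and $\sum\mu/|\zeta|=o(1)$. Hence
$$G'=1+\frac1z+o(1)\ \text{ outside these discs},\qquad G'=1+\frac\mu{z-\zeta}+o(1)\ \text{ inside them}.\tag{1}$$
Splitting the sum at $|\zeta|=2|z|$ gives
$$|G(z)-z|\le C(1+|z|)^{1/2}\tag{2}$$
at distance at least $1/2$ from the zeros. The same upper bound holds everywhere for $|\operatorname{Im}(G-z)|$ and for $\operatorname{Re}(G-z)$.

By (1) and Rouché's theorem, the critical points of $f$ are:

- the zeros $b_k$;
- one point $c_0=-1+o(1)$;
- one simple critical point $c_\zeta=\zeta-\mu(1+o(1))$ for each $\zeta$.

By (2), $f$ has order one and $|f(c_\zeta)|<1$. So $f\in\mathcal B$, by the Denjoy–Carleman–Ahlfors theorem. Also $f$ maps $D(-1,1/10)$ into itself, being close to $ze^{z+1}$ there. Hence $-1$ and $c_0$ do not escape.

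### Step 2. Inverse branches

Let
$$\Sigma=\{\omega:|\omega|\ge C_0,\ -\pi/4\le\arg\omega\le\pi/2\}.$$
By (2) and Rouché's theorem, each $\omega\in\Sigma$ has exactly one preimage under $G$. It satisfies $|G^{-1}(\omega)-\omega|\le|\omega|/10$, and $|(G^{-1})'|\le2$.

On the right half-plane $H$ we have $\operatorname{Re}G'>0$, so $G$ is univalent there. On $\overline H$ we have $G(z)=\log z+1+z(1+o(1))$. So $|\operatorname{Im}G|>\pi/2$ on the imaginary axis, and $G(H)$ contains the strip $|\operatorname{Im}\omega|<\pi/2$. Thus $G^{-1}$ extends to this strip.

For integers $l\ge0$, define
$$L_l(w)=G^{-1}(\log w+2\pi il)\quad\text{on}\quad\Omega=\{|w|>R_0,\ -\pi/4<\arg w<5\pi/4\}.$$
These are branches of $f^{-1}$. We use the *logarithmic distance* $|\log w-\log w'|$. For $r\ge R_0$, differentiating in the variable $\log w$ shows that in this distance
$$L_l\text{ is Lipschitz on }\Omega\cap\{|w|>r\}\text{ with constant }3/\log r\le1/2 .\tag{3}$$

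The map $\phi=L_0$ extends univalently to $\Omega\cup H$, with values in $H$. It is bounded on bounded sets, and $|\phi(w)-\log|w||\le\frac14\log|w|$ for $|w|>R_0$. By induction, for $y\ge y_0$,
$$\begin{aligned}|w|\le E^n(y)^2&\ \Rightarrow\ |\phi^n(w)|\le y^2,\\ |w|\ge E^n(y)^{1/4}&\ \Rightarrow\ |\phi^i(w)|\ge y^{1/4}\quad(0\le i\le n).\end{aligned}\tag{4}$$

On a fixed bounded part of $H$ we have $|f(z)|\ge2|z|$ and $\log|f(z)|=\log|z|+1+O(|z|)$. So once a $\phi$-orbit has bounded modulus, its log-modulus drops by $1$ at each step, with summable errors. Combining this with (4) gives, for $w\in\Omega$ and integers $0\le q\le n$,
$$\begin{aligned}|w|\le E^q(1)&\ \Rightarrow\ \log|\phi^n(w)|\le q-n+C,\\ |w|\ge E^q(1)&\ \Rightarrow\ \log|\phi^n(w)|\ge q-n-C.\end{aligned}\tag{5}$$

### Step 3. Choice of parameters

Put $\Phi_k=\phi^{\rho_k}$. Define two disjoint arcs to infinity in $\Omega$:
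$$\begin{aligned}\kappa_{b_k}&=G^{-1}\bigl(2\pi ij_{k+1}+\pi i+[0,\infty)\bigr),\\ \kappa_{a_k}&=G^{-1}\bigl(2\pi i(j_{k+1}-1)+\log a_{k+1}+[0,\infty)\bigr).\end{aligned}$$
The function $f$ maps both into the left half-plane. Their initial points $p_{b_k}$ and $p_{a_k}$ satisfy $f(p_{b_k})=-1$ and $f(p_{a_k})=a_{k+1}$. By (5),
$$\log|\Phi_k(p_{a_k})|=-\alpha_k+O(1),\qquad\log|\Phi_k(p_{b_k})|=-\rho_k(1+o(1)).$$

Set $\ell_{a_k}=j_k$ and $\ell_{b_k}=j_k+m_k$. We require
$$G(c_\zeta)=\log\Phi_k(p_\zeta)+2\pi i\ell_\zeta\qquad(\zeta=a_k,b_k;\ k\ge1).\tag{6}$$
The left side is $\zeta(1+o(1))$. The right side is $-\alpha_k(1+o(1))$ or $-\rho_k(1+o(1))$, respectively. Hence
$$\zeta\mapsto\zeta-(\text{left side})+(\text{right side})$$
maps the product of the parameter discs into itself.

This map is continuous in the product topology, because the series for $G$ converges locally uniformly, uniformly in the parameters. The Schauder–Tychonoff theorem gives a solution of (6), which we now fix.

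Each $c_{b_k}$ is eventually mapped to $-1$. Each $c_{a_k}$ and each $b_k$ is eventually mapped to the fixed point $0$. So **no critical point escapes**.

### Step 4. The domains $W_k$

Fix $k$ and drop it from the notation. Let
$$\Pi=\{w\in H:|w|>e^{-3\rho/2}\}.$$
The *level* of $z\in f^{-1}(H)$ is the integer $l$ with $|\operatorname{Im}G(z)-2\pi l|<\pi/2$. It is locally constant off the cuts. Let $W=W_k$ be the set of $z\in f^{-1}(\Pi)$ whose level is allowed by this table.

| Position of $z$ | Allowed levels |
|---|---|
| $\operatorname{Re}a<\operatorname{Re}z$ | $j-1,\ j,\ j+m$ |
| $\operatorname{Re}b<\operatorname{Re}z\le\operatorname{Re}a$ | $j,\ j+m$ |
| $-2\rho<\operatorname{Re}z\le\operatorname{Re}b$ | $j+m$ |

By (2), points with these levels satisfy
$$j-C(1+|z|)^{1/2}\le\operatorname{Im}z\le7m+C(1+|z|)^{1/2}.\tag{7}$$
In particular $W\subset\Omega$.

**Lemma 4.** *$W$ is a component of $f^{-1}(\Pi)$. The map $f:W\to\Pi$ is proper of degree three, with critical points $c_a$ and $c_b$. The set $W\cap\{|f|>1\}$ has three components, called ends, one for each of the levels $j-1$, $j$, $j+m$.*

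*Proof.* We first show that membership of $W$ is locally constant in $f^{-1}(\Pi)$.

On both sides of the cuts from $0$ and from earlier zeros, (2) gives $\operatorname{Im}G\le3\rho_{k-1}$. So the level there is below $j-1$. The cuts from later zeros lie to the left of the line $\operatorname{Re}z=-2\rho$. On that line, points of level $j+m$ have $\log|f|<-3\rho/2$, by (7) and (2).

It remains to check the vertical line through $\zeta\in\{a,b\}$. The function $A=G-\mu\log(z-\zeta)$ has $A'=1+o(1)$ within distance $|\zeta|/10$ of this line. Therefore $\operatorname{Im}A$ increases upwards along the line, and
$$\operatorname{Im}A(\zeta)=\operatorname{Im}G(c_\zeta)-\pi\mu+o(\mu).$$
By (6), $|\operatorname{Im}G(c_\zeta)-2\pi\ell_\zeta|<\pi/2$. So when the line is crossed from right to left within $f^{-1}(H)$, the level $l$ behaves as follows.

- Above $\zeta$ it is unchanged, and $l>\ell_\zeta-\frac12-\frac\mu4-o(\mu)>\ell_\zeta-\mu$.
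- Below $\zeta$ it changes from $l$ to $l+\mu$, and $l<\ell_\zeta+\frac12-\frac{3\mu}4+o(\mu)<\ell_\zeta$.

In both cases, the level is allowed on one side exactly when it is allowed on the other. Hence $W$ is a union of components of $f^{-1}(\Pi)$.

By (7) and (2), $f\to\infty$ as $z\to\infty$ in $W$. So $f:W\to\Pi$ is proper. For $|w|>1$, the preimages of $w$ in $W$ are the three points $G^{-1}(\log w+2\pi il)$ with $l\in\{j-1,j,j+m\}$.

By (6), $W$ contains $c_a$ and $c_b$. Earlier critical points have $\operatorname{Im}G$ too small, and later ones lie too far to the left. Every component of the preimage of a simply connected domain under an entire function is simply connected. So the Riemann–Hurwitz formula gives $3-2=1$ component. ∎

### Step 5. The maps $\psi_k$

Keep $k$ fixed. Put
$$\Omega'=\Omega\setminus(\kappa_a\cup\kappa_b),\qquad r=E^{\lceil\rho/3\rceil}(1),\qquad T=\{w\in\Omega:|w|\ge r,\ \arg w>\pi/4\}.$$
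The domain $\Omega'$ is simply connected and contains $W_{k+1}$ and $T$. Near infinity it has three parts: above $\kappa_b$, between the two arcs, and below $\kappa_a$. Each contains the far portion of exactly one end of $W_{k+1}$.

**Lemma 5.** *There is a univalent map $\psi=\psi_k:\Omega'\to W_k$ with $f\circ\psi=\Phi_k$ such that:*

1. *$\psi$ takes the far portions of the three ends of $W_{k+1}$ into three different ends of $W_k$;*
2. *all points of $\psi(T)$ have level $j+m$;*
3. *$|\psi(w)|>m$ if $w\in T$ or $|w|\le r$.*

*Proof.* By (5), $\Phi(\Omega)\subset\Pi$. So $\Phi^{-1}\circ f$ is a three-sheeted branched covering of $\Omega$ by a subset of $W$, simply branched over $p_a$ and $p_b$. It is connected, by the Riemann–Hurwitz formula as before.

The two lifts of $\kappa_\zeta$ that start at $c_\zeta$ go to two different ends. Let $\tau_\zeta$ be the transposition of these ends. The transpositions $\tau_a,\tau_b$ generate the monodromy group, which is transitive. So $\tau_a\ne\tau_b$.

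For $|w|\ge r$, (5) gives $\log|\Phi(w)|>-3\rho/4$. On $W\cap\{\operatorname{Re}z\le\operatorname{Re}b\}$ we have $\log|f|<-3\rho/4$. Thus all points over $\{|w|\ge r\}$ lie to the right of $b$. There, having level $j+m$ is a locally constant property in $W$, by the crossing rule in Lemma 4.

Now $\kappa_a\subset\{|w|>r\}$, and $c_a$ has level $j$. So $\tau_a$ exchanges the ends of levels $j-1$ and $j$. Consequently $\tau_b$ moves the end of level $j+m$.

Let $\psi$ be the inverse branch on $\Omega'$ that sends the top part to the end of level $j+m$. Going around the two slits in turn, we see that it sends the middle part to the end $\tau_b(j+m)$ and the bottom part to the end $\tau_a\tau_b(j+m)$. These three ends are distinct, which proves (1).

The set $T$ is connected, so (2) follows from the local constancy above. Points of level $j+m$ have modulus greater than $m$, by estimate (2). So $|\psi|>m$ on $T$.

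By estimate (1), the arc $\kappa_b$ is nearly horizontal, and it crosses $|w|=r$ just once. Hence $\Omega'\cap\{|w|\le r\}$ is connected. On this set $\log|f\circ\psi|<-\rho/2$ by (5), whereas $\log|f|\ge-2m$ on the circle $|z|=m$. So its image under $\psi$ misses that circle. Since the set meets $T$, assertion (3) follows. ∎

### Step 6. The common landing point

Put
$$A_k=\{z\in W_k:\log|f(z)|\le2\rho_k\},\qquad B_k=\psi_k(A_{k+1}),\qquad Z_k=\psi_k(B_{k+1}).$$
By (7) and (2), $|z|\le3\rho_k$ on $A_k$. So (4) gives $|f|\le j_k^2$ on $B_k$. Therefore
$$Z_k\subset B_k\subset A_k,\qquad\psi_k(Z_{k+1})\subset Z_k .$$

A point $w\in B_{k+1}$ with $|w|\ge r_k$ lies in $T_k$, since otherwise $\log|f(w)|\ge|w|/2$. By Lemma 5(3),
$$m_k<|z|\le3\rho_k\quad\text{on }Z_k .$$

Since $m_{k+1}>r_k$, it follows that $Z_{k+1}\subset T_k$. By Lemma 5(2), $\psi_k=L_{j_k+m_k}\circ\phi^{\rho_k}$ on $Z_{k+1}$. By (4), all intermediate points of this composition have modulus at least $j_k^{1/4}$, and they lie in $\Omega$.

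The logarithmic diameter of $Z_{k+1}$ is at most $2\log\rho_{k+1}$. By (3), the first application of $\phi$ reduces it to at most $24$, and each later step halves it at least. So the nested bounded sets
$$P_k=\psi_1\circ\dots\circ\psi_{k-1}(Z_k)$$
have diameters tending to $0$. Their closures shrink to a point $z_0$.

Let $n_1=0$ and $n_{k+1}=n_k+\rho_k+1$. By continuity, $|f^n(z_0)|\ge j_k^{1/4}$ for $n_k\le n\le n_{k+1}$. So $z_0\in I(f)$.

Also by continuity, $f^{n_k+1}(z_0)$ has argument in $[-\pi/4,\pi/4]$, so it lies in $\Pi_k$. Since $W_k$ is closed in $f^{-1}(\Pi_k)$, we obtain
$$f^{n_k}(z_0)\in W_k,\qquad|f^{n_k+1}(z_0)|\le j_k^2 .\tag{8}$$

### Step 7. The three curves

By Lemma 5(1), there are three sequences of levels $(l_k)$ such that $\psi_k$ takes the far portion of the end $l_{k+1}$ into the end $l_k$. They differ from each other at every index. Fix one of them. Put $\nu_{n_k}=l_k$, and $\nu_n=0$ for all other $n$.

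We use the standard parametrisation of hairs (compare [SZ]). Let $\Delta(y)$ be the closed disc with centre $y$ and radius $y/2$. For large $y\ge100\nu$ we have $L_\nu(\Delta(e^y))\subset\Delta(y)$. For $x\ge\rho_k$ we have $E^n(x)\ge100\nu_{n_k+n}$ for all $n\ge0$. So by (3) the limit
$$g_k(x)=\lim_{n\to\infty}L_{\nu_{n_k}}\circ\dots\circ L_{\nu_{n_k+n-1}}(E^n(x)),\qquad x\ge\rho_k,$$
exists uniformly in the logarithmic distance, and $f^n(g_k(x))\in\Delta(E^n(x))$.

For $x\ne x'$, the discs $\Delta(E^n(x))$ and $\Delta(E^n(x'))$ are eventually disjoint. Hence $g_k$ is a ray tail. It lies in the end $l_k$ of $W_k$. Moreover
$$g_k=\psi_k\circ g_{k+1}\circ E^{\rho_k+1}.$$
Indeed, both sides have the same image under $f$, of modulus greater than $1$. So each stays in one end of $W_k$, and these ends agree for large $x$.

It follows that the ray tails
$$\Lambda_k=\psi_1\circ\dots\circ\psi_{k-1}\bigl(g_k([\rho_k,\infty))\bigr)$$
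increase with $k$.

If $\rho_{k+1}\le x\le E^{\rho_k+1}(\rho_k)$, then (4) gives $\psi_k(g_{k+1}(x))\in A_k$. Thus for $k\ge3$,
$$\Lambda_{k+1}\setminus\Lambda_k\subset\psi_1\circ\dots\circ\psi_{k-1}(A_k)=P_{k-2}.$$
So the curve $\Lambda=\bigcup_k\Lambda_k\subset I(f)$ lands at $z_0$.

For $z\in\Lambda$ and all large $k$, the point $f^{n_k}(z)$ has level $l_k$, and $|f^{n_k+1}(z)|\ge e^{\rho_k}/2$. Hence the three curves are pairwise disjoint, and by (8) none contains $z_0$. Together with $z_0$ they contain a simple triod in $I(f)$.

Finally, take points on the tails $\Lambda_1$ of two different curves, and join them by the arc through $z_0$. For every $k$, the image of this arc under $f^{n_k}$ is a connected subset of $W_k$ that meets two different ends. By Lemma 4 it contains a point where $|f|\le1$. So $f^n$ does not tend to $\infty$ uniformly on this arc. ∎
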